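\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Semiclassical Quantization Rule for Nonseparable Quantum Dots:
Scattering Phase of an Arbitrary Thin Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the scattering-phase quantization rule from one-dimensional and
separable problems to smooth quantum dots in any dimension, and prove an
error estimate for it. The wall may have any nonnegative profile, provided
its thickness is small compared with $\sqrt\hbar$. If periodic orbits have
measure zero, the spectrum follows from the hard-wall spectrum and one
integral of the scattering phase. Together with the two-term Weyl law, this
locates every level in a fixed energy range with error $o(\hbar)$, uniformly
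in the profile, for regular and chaotic motion alike. The restriction on the
thickness cannot be relaxed.
\end{abstract}

\maketitle

\section{Introduction}

A quantization rule trades an eigenvalue problem for a classical integral.
In one dimension the trade survives sharp confinement, as long as each
reflection is assigned its true quantum phase. Writing $h$ for $\hbar$ and
taking the mass to be $1/2$, the rule of Chen, Hong and Lin \cite{CHL} reads
\begin{equation}
\frac1h\oint\sqrt{E-V}\,dx=2\pi n+\sum_s\phi_s(E).\label{CHL}
\end{equation}
Reflection phases were developed earlier by Friedrich and Trost \cite{FT},
and rigorous one-dimensional rules for potentials with jumps were given by
Yafaev \cite{Yafaev}. Real dots, however, are two- or three-dimensional.
Equation (\ref{CHL}) reaches them only when the variables separate or the
motion is confined to tori.

Several steps beyond one dimension have been taken. Huang, Chang and Mou
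\cite{HCM} inserted the scattering phase into Bogomolny's transfer operator
\cite{Bog} and tested the result numerically on two separable dots.
Phase-shift formulas for the surface term of the \emph{smoothed} level
density have long been used for metals, nuclei and billiards \cite{surface}.
Neither approach bounds the error for a given level. Theorems on the
unsmoothed spectrum are available when the wall is a boundary condition or a
fixed interface. They include Ivrii's two-term Weyl law
\cite{Ivrii,IvriiBook}, its extensions to general boundary and transmission
problems \cite{SV}, and the Robin laws of Hassell and Ivrii \cite{HI} and of
Baur and Larson \cite{BL}. For Robin and inverse-square walls there are also
theorems on eigenvalue sums \cite{Riesz}. To our knowledge, no such result
covers a wall with arbitrary structure on the scale of the wavelength, or
one that is many wavelengths thick.

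We treat all such walls at once. For a dot $\Omega\subset\mathbb R^d$ with
boundary $\Gamma$, the rule is
\begin{equation}
\cN(E)\equiv\frac{\omega_d}{(2\pi h)^d}\int_\Omega(E-V)_+^{d/2}dx
-\frac1{(2\pi h)^{d-1}}\int_{p<E}\frac{\phi(E-p)-\pi/2}{2\pi}\,d\rho
=n+\frac12 .\label{rule}
\end{equation}
Here $\omega_d$ is the volume of the unit ball, $\rho=(q,\xi)$ is a position
and tangential momentum on $\Gamma$, and $p=|\xi|^2+V(q)$. Thus $E-p$ is the
energy of the normal motion, and $\phi$ is the one-dimensional scattering
phase at that energy. For $d=1$ the second integral is a sum over the walls
that the particle reaches, and Eq.~(\ref{rule}) is exactly Eq.~(\ref{CHL}),
with $\phi_s=\pi/2$ at smooth turning points. For $d\ge2$ we prove, under
the hypotheses of Sec.~II, that Eq.~(\ref{rule}) gives the $n$th level up to
$o(h)$.

The form of the surface term is the one expected from
Ref.~\cite{surface}. What is new is its validity for each level, the
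uniformity over all wall profiles, and the optimal range of thicknesses. Our
proof borrows the counting of levels by a Dirichlet-to-Neumann map from
Friedlander \cite{Fried}, the use of its Cayley transform from
Ref.~\cite{HI}, and the link between aperiodicity and uniformly distributed
eigenphases from Ref.~\cite{GHZ}.

Section II describes the model and shows by an example how thick the wall
may be. In Sec.~III the wall is replaced by finitely many scattering phases,
and in Sec.~IV the interior is replaced by a transfer operator. Section V
contains the theorem and an application to finite wells. Two technical
points are left to the appendices.

\section{Quantum Dot and Classical Trajectories}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with smooth
boundary $\Gamma$, and let $V$ be smooth on $\overline\Omega$. A point near
$\Gamma$ is labelled by the nearest $q\in\Gamma$ and the signed distance
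$y$, positive outside. The Hamiltonian is $H=-h^2\Delta+U$, where $U=V$ in
$\Omega$ and $U=V(q)+W(y)$ for $0<y<\delta$. Wave functions vanish at
$y=\delta$. We assume only
\begin{equation}
W\ge0,\qquad W\in L^1(0,\delta),\qquad \delta=o(\sqrt h).\label{thin}
\end{equation}
The profile $W$ may depend on $h$ in any way, and none of our constants
depends on $W$. Walls that extend to infinity are reduced to this case in
Appendix B. The levels are $E_0\le E_1\le\cdots$, and $N(E)$ is the number
of levels below $E$. The same count for the hard wall, $\delta=0$, is
$N_D(E)$.

To define the phase at normal energy $e=k^2>0$, solve
$-h^2\psi''+W\psi=e\psi$ with $\psi(\delta)=0$, setting $W=0$ for $y<0$.
For $y<0$ one has $\psi\propto e^{iky/h}+e^{-i\phi}e^{-iky/h}$. We write
$\phi=\pi-2\theta$ and fix the branch by
\begin{equation}
\theta(e)=\pi m+\alpha,\qquad\cot\alpha=\frac bk,\qquad
b=-\frac{h\psi'(0)}{\psi(0)},\qquad0<\alpha\le\pi,\label{theta}
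\end{equation}
where $m$ is the number of zeros of $\psi$ in $(0,\delta)$. The function
$\theta$ is continuous and $\theta(0+)=0$. We set $\theta=0$ for $e\le0$,
and $\theta\equiv0$ for the hard wall. Since the reference plane is $y=0$,
the phase includes the action accumulated inside the wall.

Let $F(e)=\omega_{d-1}\int_\Gamma(e-V)_+^{(d-1)/2}dq$ be the volume of
$\{p<e\}$. It is absolutely continuous, and on bounded intervals
$|F(e)-F(e')|\le C|e-e'|^{1/2}$. The left side of Eq.~(\ref{rule}) splits as
$\cN=\cN_D+\Phi$, where $\cN_D$ is its hard-wall value and
\begin{equation}
\Phi(E)=\frac1{\pi(2\pi h)^{d-1}}\int\theta(E-e)\,dF(e).
\end{equation}

A point $\rho$ with $p(\rho)<E$ launches an inward classical trajectory with
normal momentum $\sqrt{E-p}$. Its first return to $\Gamma$ defines the
billiard map $\beta_E$, which preserves $d\rho$. We call a flight regular if
it lasts a finite time, ends transversally and has nowhere vanishing
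velocity. For almost every $\rho$, all past and future flights are regular.
Indeed, the energy shell has finite Liouville measure and dimension $2d-1$,
while trajectories through tangencies or points of rest sweep out a set of
dimension at most $2d-2$.

We fix a compact energy interval $I$ and use two hypotheses, neither of
which involves $W$.

(A) For each $E\in I$, the periodic points of $\beta_E$ have measure zero.

(B) $N_D=\cN_D+o(h^{1-d})$ uniformly near $I$, and $I$ lies above $\min V$.

\noindent For $V=0$ and $I\subset(0,\infty)$, Ivrii's theorem \cite{Ivrii}
says that (A) implies (B). In that case (A) holds for balls, for convex
analytic domains \cite{SV} and for ergodic billiards. According to a recent
preprint \cite{HHZ}, it holds for every smooth planar domain. For $V\ne0$,
laws of type (B) are established in Ref.~\cite{IvriiBook} under
noncriticality and aperiodicity conditions; we keep (B) as a hypothesis.

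A simple example explains the scale $\sqrt h$. Take the unit ball, $V=W=0$
and $\delta=c\sqrt h$. Then $\theta=k\delta/h$ and
$\Phi=(2\pi h)^{-d}\omega_dE^{d/2}|\Gamma|\delta$. The exact spectrum is
that of a hard ball of radius $1+\delta$, which obeys Ivrii's law with
volume $\omega_d(1+\delta)^d$. Equation (\ref{rule}) uses the volume
$\omega_d(1+d\delta)$ instead, and so overestimates each level by
\begin{equation}
(d-1)E\delta^2+o(h)=(d-1)c^2E\,h+o(h).\label{fail}
\end{equation}
An error $o(h)$ is therefore impossible in general once $\delta$ is of order
$\sqrt h$.

To prove an estimate uniformly in $W$ and $E\in I$, it suffices to prove it
along a subsequence of any sequence $h\to0$ of walls and energies. In the
next two sections we accordingly assume (A) and let $E=E(h)\to E_*\in I$.

\section{Scattering Phase Due to a Thin Wall}

The channels of the wall are the eigenfunctions of $P=-h^2\Delta_\Gamma+V$
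on $\Gamma$. Appendix A shows that their energies $e_j$ obey
\begin{equation}
(2\pi h)^{d-1}\#\{j:e_j<e\}=F(e)+O(\sqrt h)\label{channels}
\end{equation}
uniformly for bounded $e$.

\subsection{Variation of the phase}

Let $\vartheta(e)$ be defined like $\theta(e)$, but with $\cot\alpha=b$. By
Sturm theory it is continuous and nondecreasing. Since $W\ge0$, we have
$m\le k\delta/\pi h$, so $0\le\vartheta\le C(1+\delta/h)$ for bounded $e$.
Also $|\theta-\vartheta|<\pi/2$. Differentiating
$\tan\theta=k\tan\vartheta$ gives
\begin{equation}
d\theta=\frac{k\,d\vartheta+\sin\vartheta\cos\vartheta\,dk}
{\cos^2\vartheta+k^2\sin^2\vartheta},\qquad\text{so}\qquad
-\frac{de}{4e}\le d\theta\le\max(k,k^{-1})\,d\vartheta+\frac{de}{4e}.
\label{dtheta}
\end{equation}
The total variation of $\theta$ on $[\epsilon,C]$ is thus at most
$C_\epsilon(1+\delta/h)=o(h^{-1/2})$, however many resonances the wall may
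have. We need three consequences.

First, let $G$ be nondecreasing, vanish below some fixed energy, and satisfy
$G=F+O(\sqrt h)$ below $E$. Then $\int\theta(E-e)\,d(G-F)\to0$. To see this,
replace $\theta$ by $\vartheta$ on $(0,\epsilon)$, at a cost
$C(\sqrt\epsilon+\sqrt h)$. Integration by parts bounds what remains by
$C_\epsilon\sqrt h(1+\delta/h)\to0$, and $\epsilon$ is arbitrary. Taking for
$G$ the normalized count of the $e_j<E-h$, or a translate of $F$, we obtain
\begin{equation}
\frac1\pi\sum_{e_j<E-h}\theta(E-e_j)=\Phi(E)+o(h^{1-d}),\qquad
\Phi(E+O(h))=\Phi(E)+o(h^{1-d}).\label{sum}
\end{equation}

Second, Eq.~(\ref{dtheta}) gives
$\theta(e+s)-\theta(e)\ge-\frac14\log(1+s/e)$ for $e,s>0$. The H\"older
bound on $F$ gives
\begin{equation}
\int_{p<E}\log\Big(1+\frac s{E-p}\Big)d\rho
\le C\int_0^\infty\frac{s\sqrt e\,de}{e(e+s)}\le C'\sqrt s,
\qquad\text{so}\qquad
\Phi(E+s)-\Phi(E)\ge-C\sqrt s\,h^{1-d}.\label{wigner}
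\end{equation}

Third, put $L=(\sqrt h+\delta/\sqrt h)^{-1/2}\to\infty$, and let
$\mathrm{osc}(e)$ be the oscillation of $\theta$ over $|e'-e|\le L\sqrt h$.
Its integral over $[\epsilon,C]$ is at most
$C_\epsilon L\sqrt h(1+\delta/h)=C_\epsilon/L$. As $F$ is absolutely
continuous,
\begin{equation}
\mathrm{osc}\big(E-p(\rho)\big)\to0\quad\text{in measure on }\{p<E\}.
\label{osc}
\end{equation}

\subsection{Removal of the curvature}

By the variational principle, $N(E)$ is the index of the quadratic form of
$H-E$, that is, the largest dimension of a subspace on which this form is
negative. In the wall the volume element is $J\,dq\,dy$, with $J=1$ at
$y=0$. Substitute $u=J^{-1/2}v$ there and integrate by parts. This produces
a potential $O(h^2)$ and a surface term with the smooth coefficient
$\sigma=\frac12\partial_yJ|_{y=0}$. The tangential metric in the wall equals
that of $\Gamma$ up to a factor $1+O(\delta)$. The form of $H$ therefore
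lies between $Q^--Ch^2$ and $Q^++Ch^2$, where
\begin{align}
Q^\pm&=Q_\Omega(u)+\int_0^\delta\Big(h^2\|\partial_yv\|^2
+\langle(P^\pm+W)v,v\rangle\Big)dy,\qquad v|_{y=0}=u|_\Gamma,\\
Q_\Omega(u)&=\int_\Omega\big(h^2|\nabla u|^2+V|u|^2\big)dx
+h^2\int_\Gamma\sigma|u|^2dq,
\end{align}
and $P^\pm=-h^2(1\pm C\delta)\Delta_\Gamma+V$. Brackets denote the product
of $L^2(\Gamma)$, linear in the first argument. Equation (\ref{channels})
also holds for $P^\pm$, because $h$ is only changed by a factor
$1+O(\sqrt h)$. We treat the two signs together, drop the superscript, and
write $N_Q(E)$ for the index of $Q-E$.

\subsection{Closed channels}

Let $M(E)$ be the index of $Q-E$ when $v$ is restricted to the channels
$e_j<E-h$. We claim that, for each $\epsilon>0$ and small $h$,
\begin{equation}
M(E)\le N_Q(E)\le M(E')+C\sqrt\epsilon\,h^{1-d},\qquad
E'=E+C_\epsilon(h+\delta)^2=E+o(h).\label{closed}
\end{equation}
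The first inequality is immediate. For the second, let $\Pi_>$ project on
the channels $e_j>E+\epsilon$. Put $f=\Pi_>u|_\Gamma$, and
$\kappa=(P-E)^{1/2}$ on the range of $\Pi_>$. Extend $f$ into $\Omega$ by
$w=\chi(y)e^{y\kappa/h}f$, where $\chi$ is a fixed cutoff equal to one near
$y=0$. The pair $u_0=(u-w,\,v-\Pi_>v)$ is admissible and contains no channel
above $E+\epsilon$.

Write $\|u\|_1^2=\int_\Omega(h^2|\nabla u|^2+|u|^2)$. Mode by mode,
$\|w\|_1^2$ is comparable to $h\langle\kappa f,f\rangle$, and inserting the
weight $y^2$ in this norm gains a factor $C_\epsilon h^2$. Now compare
$Q_\Omega$ near $\Gamma$ with the product form
$Q_\flat=\int_{y<0}(h^2\|\partial_yu\|^2+\langle Pu,u\rangle)dy$. Their
coefficients differ by $O(|y|+\delta)$, and the surface term is controlled
by the trace inequality $h\|u|_\Gamma\|^2\le C\|u\|_1^2$. Integration by
parts gives $(Q_\flat-E)(u',w)=h\langle u'|_\Gamma,\kappa f\rangle$ for any
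$u'$, up to exponentially small terms from $\chi$. The right side vanishes
for $u'=u-w$. Hence
\begin{equation}
(Q_\Omega-E)(w)\ge c_\epsilon\|w\|_1^2,\qquad
|(Q_\Omega-E)(u-w,w)|\le C_\epsilon(h+\delta)\|u-w\|_1\|w\|_1.
\end{equation}
Inside the wall the channels are orthogonal, and $\Pi_>v$ contributes a
nonnegative amount to $Q-E$. Completing the square,
\begin{equation}
(Q-E)(u,v)\ge(Q-E)(u_0)-C_\epsilon(h+\delta)^2\|u-w\|_1^2.
\end{equation}
Since $W\ge0$, we also have $\|u-w\|_1^2\le C(Q+C)(u_0)$. The linear map
$(u,v)\mapsto u_0$ therefore sends a negative subspace of $Q-E$ injectively
to a negative subspace of $Q-E'$.

It remains to remove the channels with $E'-h\le e_j\le E+\epsilon$. By
Eq.~(\ref{channels}) there are at most $C\sqrt\epsilon\,h^{1-d}$ of them.
Imposing $v_j(0)=0$ lowers the index by at most one per channel. Each such
channel then decouples and is positive, since $\pi^2h^2/\delta^2>h$. This
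proves Eq.~(\ref{closed}).

\subsection{Open channels}

Let $\cH$ be the span of the channels $e_j<E-h$, and let $\Pi$ be the
projection on it. Write $k_j,b_j,m_j,\alpha_j$ for the quantities in
Eq.~(\ref{theta}) at $e=E-e_j$. We may assume that $\psi(0)\ne0$ at all
these energies. This excludes a discrete set of $E$, which is avoided by
moving $E$ down, or $E'$ up, by less than $h^2$.

In channel $j$, split $v_j$ into $v_j(0)\psi/\psi(0)$ and a function
vanishing at both ends. The two parts are orthogonal for $Q-E$. The first
contributes $hb_j|v_j(0)|^2$, and the second has index $m_j$. Thus
\begin{equation}
M(E)=\sum_jm_j+N_B(E).\label{open}
\end{equation}
Here $B=\mathrm{diag}(b_j)$, and $N_B(\lambda)$ counts the eigenvalues below
$\lambda$ of the form $Q_\Omega(u)+h\langle Bu|_\Gamma,u|_\Gamma\rangle$ on
functions with $u|_\Gamma\in\cH$. From now on $B$ and $\cH$ stay frozen at
the energy $E$.

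\section{Transfer Operator and Wave Packets}

\subsection{An exact counting formula}

For $f\in\cH$ and $z$ outside the hard-wall spectrum, let $u$ solve
$(-h^2\Delta+V-z)u=0$ in $\Omega$ with $u|_\Gamma=f$. Define the matrix
$\Lambda(z)$ on $\cH$ by
\begin{equation}
h\langle\Lambda(z)f,v|_\Gamma\rangle=(Q_\Omega-z)(u,v)
\qquad\text{whenever }v|_\Gamma\in\cH.\label{DtN}
\end{equation}
For real $z=\lambda$, such solutions are orthogonal, for the form, to
functions vanishing on $\Gamma$. So $D(\lambda)=N_B(\lambda)-N_D(\lambda)$
is the number of negative eigenvalues of $\Lambda(\lambda)+B$. In particular
$0\le D\le\dim\cH\le Ch^{1-d}$.

Now take $z=E+h\zeta$ with $\im\zeta>0$, so that
$\im\langle\Lambda f,f\rangle=-\im\zeta\,\|u\|^2$. Define
\begin{equation}
K=\mathrm{diag}(k_j),\quad A=K^{-1/2}\Lambda K^{-1/2},\quad
T=(A+i)(A-i)^{-1},\quad S=e^{2i\alpha}=\mathrm{diag}(e^{2i\theta(E-e_j)}).
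\end{equation}
Since $\im A<0$, the transfer operator $T$ is a strict contraction. The
eigenvalues of $A+\cot\alpha=K^{-1/2}(\Lambda+B)K^{-1/2}$ have arguments in
$(-\pi,0)$. Thus $-\pi^{-1}\im\Tr\log(A+\cot\alpha)$ is a bounded harmonic
function of $\zeta$. Its boundary value is $D(E+ht)$ for almost every real
$t$, so it is the Poisson integral of that function. Direct algebra gives
\begin{equation}
A+\cot\alpha=(1-T)^{-1}(1-TS)\,\frac{e^{-i\alpha}}{\sin\alpha}.
\end{equation}
Take determinants, and fix the branches by scaling $T$ continuously to zero,
which keeps $\im A<0$. The result is
\begin{equation}
\frac1\pi\int\frac{\im\zeta}{|t-\zeta|^2}\,D(E+ht)\,dt
=\frac1\pi\sum_j\alpha_j
-\frac1\pi\im\Tr\log(1-TS)+\frac1\pi\im\Tr\log(1-T).\label{exact}
\end{equation}
We next show that the last two terms are $o(h^{1-d})$ for each fixed
$\zeta$.

\subsection{One flight and one reflection}

A packet centred at $\rho=(q,\xi)$ is a function
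$g=h^{-(d-1)/4}a\,e^{i\Theta/h}$ on $\Gamma$, supported in a chart, with
$\Theta(q)$ real, $d\Theta(q)=\xi$ and $\im\Theta(x)\ge c|x-q|^2$. The
derivatives of $a$ and $\Theta$ are bounded uniformly in $h$. Rescaling
$x-q$ by $\sqrt h$ shows that
\begin{equation}
\|(P-p(\rho))^rg\|=O(h^{r/2}),\qquad r=0,1,2,\dots,\label{width}
\end{equation}
and that packets whose centres have distinct limits become orthogonal. If
$p(\rho)$ stays strictly below $E_*$, Eq.~(\ref{width}) makes $(1-\Pi)g$ of
size $O(h^\infty)$ in every Sobolev norm. It also gives
\begin{equation}
\|(S^*-e^{-2i\theta(E-p(\rho))})\Pi g\|\le
C\,\mathrm{osc}\big(E-p(\rho)\big)+C/L.\label{reflect}
\end{equation}
So at most points the wall only multiplies a packet by a phase.

For the flight we use the standard Gaussian beam \cite{beam}. Along a
regular flight from $\rho$ to $\rho'=\beta_E\rho$, there is a function
$v=h^{-(d-1)/4}a\,e^{i\Theta/h}$ supported in a thin tube, with
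\begin{equation}
\|(-h^2\Delta+V-\bar z)v\|_{L^2(\Omega)}=O(h^{3/2}).
\end{equation}
On the trajectory $\Theta$ is real and $\nabla\Theta$ is the classical
momentum, while $\im\Theta$ grows quadratically away from it. Branches are
added at self-crossings. The values of $a$, of $\Theta$ and of the Hessian
of $\Theta$ along $\Gamma$ may be prescribed at the end point, and all
bounds are locally uniform in the data. Consequently
\begin{equation}
v|_\Gamma=g+g',\qquad h\partial_yv|_\Gamma=-ikg+ik'g'+O(\sqrt h),
\end{equation}
where $g,g'$ are packets at $\rho,\rho'$, and $k,k'$ are the normal momenta
there. Up to $O(\sqrt h)$ in norm, $g'$ can be any packet at $\rho'$. After
an $O(h^\infty)$ correction, $v|_\Gamma$ lies in $\cH$.

Given $f_{\rm in}\in\cH$ of norm one, choose $f$ with
$f_{\rm in}=K^{-1/2}(\Lambda-iK)f$. Then
$Tf_{\rm in}=K^{-1/2}(\Lambda+iK)f$, and
\begin{equation}
1-\|Tf_{\rm in}\|^2=4\,\im\zeta\,\|u\|^2,\qquad
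2iK^{1/2}f=Tf_{\rm in}-f_{\rm in}.
\end{equation}
Hence $\|u\|\le C$. Since $k_j^2>h$, also $\|f\|\le h^{-1/4}$. Insert the
beam in Eq.~(\ref{DtN}) and move the derivatives onto $v$. This gives
\begin{equation}
\langle(\Lambda-ik)f,g\rangle+\langle(\Lambda+ik')f,g'\rangle=O(h^{1/4}).
\end{equation}
By Eq.~(\ref{width}), $K$ and $K^{1/2}$ act on $\Pi g$ as $k$ and $k^{1/2}$
up to $O(\sqrt h)$, and similarly on $\Pi g'$. So
$\sqrt k\langle f_{\rm in},g\rangle+\sqrt{k'}\langle Tf_{\rm in},g'\rangle
=O(h^{1/4})$ for every unit $f_{\rm in}$, that is,
\begin{equation}
T^*\Pi g'=-\sqrt{k/k'}\;\Pi g+O(h^{1/4}).\label{flight}
\end{equation}
Thus $T^*$ carries a packet one flight backwards.

\subsection{Uniform distribution of the eigenphases}

Let $X$ be $T$ or $TS$. Take $\rho$ with $p(\rho)<E_*$ which is not periodic
for $\beta_{E_*}$ and whose past flights are regular. By (A), almost every
$\rho$ qualifies. For each fixed $r$, the first $r$ backward flights persist
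at energy $E$, and $\beta_E^{-r}\rho\to\beta_{E_*}^{-r}\rho$.

Because $\beta_E$ preserves measure, Eq.~(\ref{osc}) remains true with
$\rho$ replaced by $\beta_E^{-r}\rho$. Along a subsequence the convergence
holds almost everywhere, for all $r$. Equations (\ref{reflect}) and
(\ref{flight}) then show that, for a packet $g$ at $\rho$, the vector
$(X^*)^r\Pi g$ is a packet at $\beta_E^{-r}\rho$ up to $o(1)$. For $r\ge1$
the two centres have distinct limits, so
$\langle X^r\Pi g,\Pi g\rangle\to0$.

The packets $g_{\nu\rho}$ of Appendix A resolve the identity, so
\begin{equation}
(2\pi h)^{d-1}\Tr X^r=\sum_\nu\int
\langle X^r\Pi g_{\nu\rho},\Pi g_{\nu\rho}\rangle\,d\rho.
\end{equation}
For $r\ge1$, the region $p<E_*$ contributes $o(1)$ by dominated convergence.
For $r=0$ that region contributes $F(E_*)+o(1)$, which by
Eq.~(\ref{channels}) exhausts the left side. The remaining region therefore
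contributes $o(1)$ for every $r$. We conclude that $\Tr X^r=o(h^{1-d})$ for
$r\ge1$.

Finally, consider the measure on the circle
\begin{equation}
d\mu(\tau)=h^{d-1}\,\mathrm{Re}\,\Tr
\big[(1+e^{-i\tau}X)(1-e^{-i\tau}X)^{-1}\big]\frac{d\tau}{2\pi}.
\end{equation}
It is positive, has bounded mass, and has moments
$\int e^{ir\tau}d\mu=h^{d-1}\Tr X^r$. Its weak limits are thus multiples of
$d\tau$. The function $\arg(1-e^{i\tau})$ is bounded, has mean zero and has
a single discontinuity. Hence
\begin{equation}
h^{d-1}\,\im\Tr\log(1-X)=\int\arg(1-e^{i\tau})\,d\mu\to0.\label{equi}
\end{equation}

\section{Quantization Rule}

We can now state and prove the main result.

\medskip\noindent\textbf{Theorem.} \emph{Let $d\ge2$, and let the wall
satisfy Eq.~(\ref{thin}) or the conditions of Appendix B. The following
statements are uniform in $W$.}

\emph{(i) Assume (A). For every $\epsilon>0$, all sufficiently small $h$ and
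all $E\in I$,}
\begin{equation}
N_D(E-\epsilon h)-\epsilon h^{1-d}\le N(E)-\Phi(E)
\le N_D(E+\epsilon h)+\epsilon h^{1-d}.\label{compare}
\end{equation}

\emph{(ii) Assume (A) and (B). Then $N=\cN+o(h^{1-d})$ uniformly on $I$. For
every level $E_n$ in the interior of $I$, Eq.~(\ref{rule}) has a solution
within $o(h)$ of $E_n$, and every solution in $I$ lies within $o(h)$ of
$E_n$.}

\emph{(iii) Both statements can fail if $\delta=c\sqrt h$ with $c>0$.}

\medskip\noindent\emph{Proof.} The functions
$t\mapsto h^{d-1}[D(E+ht)-\sum_j\alpha_j/\pi]$ are uniformly bounded. By
Eqs.~(\ref{exact}) and (\ref{equi}), their Poisson integrals tend to zero at
every $\zeta$. They therefore tend to zero weak-$*$ in $L^\infty$. For small
$h$, the value is then at most $\epsilon$ at some $t\in(0,\epsilon)$, and at
least $-\epsilon$ at some $t\in(-\epsilon,0)$. Since $N_B$ and $N_D$ are
nondecreasing,
\begin{equation}
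N_D(E-\epsilon h)-\epsilon h^{1-d}\le N_B(E)-\frac1\pi\sum_j\alpha_j
\le N_D(E+\epsilon h)+\epsilon h^{1-d}.
\end{equation}
Equations (\ref{theta}), (\ref{sum}) and (\ref{open}) identify the middle
member as $M(E)-\Phi(E)+o(h^{1-d})$. We pass from $M$ to $N_Q$ by
Eq.~(\ref{closed}), and from $N_Q$ to $N$ by the bracketing of Sec.~III\,B.
These steps shift the energy by $o(h)$, which changes $\Phi$ by
$o(h^{1-d})$, and they cost at most $C\sqrt\epsilon\,h^{1-d}$ levels. As
$\epsilon$ is arbitrary, (i) follows.

For (ii), note that
$\cN_D(E\pm\epsilon h)-\cN_D(E)=O(\epsilon h^{1-d})+o(h^{1-d})$. So (i) and
(B) give $N=\cN+o(h^{1-d})$. Since $N(E_n)\le n<N(E_n+0)$ and $\cN$ is
continuous, $\cN(E_n)=n+\frac12+o(h^{1-d})$. Above $\min V$ the volume term
has derivative at least $ch^{-d}$. With Eq.~(\ref{wigner}) this gives
\begin{equation}
\cN(E+s)-\cN(E)\ge csh^{-d}-C\sqrt s\,h^{1-d}\ge\tfrac12c\,\epsilon h^{1-d}
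\qquad\text{for }s\ge\epsilon h\text{ and small }h.
\end{equation}
Thus $\cN-n-\frac12$ changes sign within $\epsilon h$ of $E_n$ and has no
other zero in $I$. Part (iii) is the example leading to Eq.~(\ref{fail}).
$\square$

\medskip
As an application, consider a planar finite well with $V=0$, depth
$V_0>\max I$, and any smooth shape satisfying (A). Here
$\theta(e)=\arcsin\sqrt{e/V_0}$. With $\gamma=\sqrt{E/V_0}$,
\begin{equation}
\Phi=\frac{|\Gamma|\sqrt E}{\pi^2h}\int_0^{\pi/2}
\arcsin(\gamma\cos t)\cos t\,dt
=\frac{|\Gamma|\sqrt{V_0}}{\pi^2h}
\big[\mathbf E(\gamma)-(1-\gamma^2)\mathbf K(\gamma)\big],
\end{equation}
where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of
modulus $\gamma$. Subtracting the rule for the hard-wall level $E_n^D$ from
the rule for $E_n$, we find for each level in $I$
\begin{equation}
E_n=E_n^D-\frac{4h|\Gamma|\sqrt{V_0}}{\pi|\Omega|}
\big[\mathbf E(\gamma)-(1-\gamma^2)\mathbf K(\gamma)\big]+o(h),
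\qquad\gamma^2=E_n^D/V_0.
\end{equation}
For a deep well the shift reduces to $-hE|\Gamma|/(|\Omega|\sqrt{V_0})$,
which is the effect of moving a hard wall outward by the penetration depth
$h/\sqrt{V_0}$. Given Ref.~\cite{HHZ}, no condition on the smooth shape is
needed.

The theorem also covers the wall $W=V_0+V_1y$ of Ref.~\cite{CHL}, for any
$V_0\ge0$, whenever $V_1\sqrt h\to\infty$. This range contains the hard
limit $V_1h\to\infty$, the whole crossover $V_1h\sim1$, and the slopes
$h^{-1/2}\ll V_1\ll h^{-1}$ that are smooth on the scale of the wavelength.

\section{Conclusions}

The scattering phase quantizes dots that have neither separable variables
nor invariant tori. Its sum over turning points becomes an integral over the
boundary phase space. The resulting rule locates every level to $o(\hbar)$,
and a single estimate covers all wall profiles up to the optimal thickness
$o(\sqrt\hbar)$.

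The error is smaller than the shift, of order $\hbar$ or more, that a
penetrable wall typically causes. For $d\ge2$ it is not claimed to be
smaller than the mean level spacing, which is of order $\hbar^d$. We have
not treated corners, profiles that vary along the boundary, or families of
periodic orbits with positive measure.

\appendix
\section{Counting the Channels}

Choose a finite atlas of $\Gamma$ and smooth cutoffs with
$\sum_\nu\chi_\nu^2=1$. In each chart, absorb the Riemannian density into
the wave function and put
\begin{equation}
g_{\nu\rho}(x)=(\pi h)^{-(d-1)/4}\chi_\nu(x)\,
e^{i\xi\cdot(x-q)/h-|x-q|^2/2h},\qquad\rho\in\mathbb R^{2d-2}.
\end{equation}
Plancherel's theorem gives
$\sum_\nu\int|g_{\nu\rho}\rangle\langle g_{\nu\rho}|\,d\rho=(2\pi h)^{d-1}$.

Let $d\ge3$. Extend the coefficients of $p$ in each chart to all $q$,
keeping them smooth, bounded and elliptic. Gaussian averaging changes a
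smooth coefficient by $O(h)$. Hence $\|g_{\nu\rho}\|^2=\chi_\nu(q)^2+O(h)$
and
\begin{equation}
\langle Pg_{\nu\rho},g_{\nu\rho}\rangle
=p\|g_{\nu\rho}\|^2+O(h)(1+|\xi|^2),\qquad
\sum_\nu\int p\,|g_{\nu\rho}\rangle\langle g_{\nu\rho}|
\frac{d\rho}{(2\pi h)^{d-1}}=P+O(h)(P+C).
\end{equation}
The scalar errors decay rapidly away from the support of $\chi_\nu$, and the
last relation holds between quadratic forms. The Berezin--Lieb inequalities
\cite{BerezinLieb} bound the trace of a convex function of $P$ below and
above by the integrals of that function of these two symbols. They give
\begin{equation}
(2\pi h)^{d-1}\sum_j(e-e_j)_+=\int(e-p)_+\,d\rho+O(h).
\end{equation}
The count of the $e_j<e$ lies between the backward and forward difference
quotients of the sum. Take the step to be $\sqrt h$. Since $F$ is locally
Lipschitz for $d\ge3$, Eq.~(\ref{channels}) follows.

For $d=2$, cut $\Gamma$ into arcs of length between $\sqrt h$ and
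$2\sqrt h$, and use Dirichlet--Neumann bracketing. The count differs from
$F(e)/2\pi h$ by at most $Ch^{-1/2}(1+Y)$, where $Y$ is the total variation
of $(e-V)_+^{1/2}$ along $\Gamma$. On a maximal interval of length $\ell$
where $V'\ne0$, the potential changes by at most $\|V''\|_\infty\ell^2$. The
square root therefore varies there by at most $\|V''\|_\infty^{1/2}\ell$.
Summing gives $Y\le\|V''\|_\infty^{1/2}|\Gamma|$ for all $e$, and
Eq.~(\ref{channels}) again follows.

\section{Walls of Infinite Extent}

Let $W\ge0$ be locally integrable on $[0,\infty)$, and define $\theta$ by
the decaying solution. Let $U$ be locally integrable on $\mathbb R^d$ and
have the form of Sec.~II in $\Omega$ and in a fixed collar. Suppose that
both $U$ and $\min_\Gamma V+W(y)$ exceed $\max I+2c$ at distances
$y>\delta_0$, where $c>0$ is fixed and $\delta_0=o(\sqrt h)$. Truncate the
wall at $\delta=\delta_0+h^{2/3}$, and mark truncated quantities by
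$\delta$. We show that, for $E$ near $I$,
\begin{equation}
N^\delta(E)\le N(E)\le N^\delta(E+h^2).\label{trunc}
\end{equation}

The first inequality is variational. For the second, let $\mathcal Q$ be the
form of $H-E$. Replace each function in a negative subspace by the function
$u$ that agrees with it for $y\le\delta_0$ and solves $(H-E)u=0$ beyond.
This can only lower $\mathcal Q$. Following Agmon's method, take the weight
$\varpi=\exp[\frac{\sqrt c}{2h}\min((y-\delta_0)_+,\frac12h^{2/3})]-1$. Then
\begin{equation}
c\|\varpi u\|^2\le\mathcal Q(\varpi u)=h^2\|u\nabla\varpi\|^2
\le\tfrac c4\|(\varpi+1)u\|^2,
\end{equation}
so $\|\varpi u\|\le\|u\|$. Let $\chi$ fall from one to zero between
$\delta_0+\frac12h^{2/3}$ and $\delta$. Since $u$ is exponentially small
there,
$\mathcal Q(\chi u)=\mathcal Q(u)+h^2\|u\nabla\chi\|^2<h^2\|\chi u\|^2$.
This proves Eq.~(\ref{trunc}).

The same argument applies to the one-dimensional wall with any boundary
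condition $-h\psi'(0)=b_0\psi(0)$. That problem has $m+1$ levels below $e$
if $b<b_0$, and $m$ otherwise. Varying $b_0$ gives
$\vartheta^\delta(e)\le\vartheta(e)\le\vartheta^\delta(e+h^2)$. The bound on
the $dk$ term in Eq.~(\ref{dtheta}) turns this into
\begin{equation}
\theta^\delta(e)\le\theta(e)\le\theta^\delta(e+h^2)
+\tfrac14\log(1+h^2/e).
\end{equation}
Equations (\ref{sum}) and (\ref{wigner}) now give
$\Phi=\Phi^\delta+o(h^{1-d})$. Together with Eq.~(\ref{trunc}), this
transfers part (i) of the theorem to the untruncated wall. Part (ii) follows
as before, since Eq.~(\ref{wigner}) does not use the truncation.

\end{document}
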